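# Exact risk for binary regression with arbitrary unknown noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider labels $y=\operatorname{sign}(x^T\beta^*+\epsilon)$ with Gaussian covariates in dimension $p\ll n$ and noise of arbitrary distribution. The noise may be large, small or absent, and it may have atoms. For known noise and $n$ at most polynomial in $p$, we determine the minimax squared error for the direction $\beta^*$, including its constant. It is asymptotic to the solution $t_*$ of $tI(t)=p/n$, where $I(t)$ is the Fisher information of the link after Gaussian smoothing at scale $\sqrt t$.

For unknown noise there are two regimes. If $p\gg n^{1/3}$, one polynomial-time estimator, which knows neither the noise distribution nor the covariance matrix, has error $(1+o(1))t_*$, uniformly over all noise distributions that leave a fixed amount of signal. If $p\lesssim n^{1/3}$, no estimator has this property, and the best possible worst-case ratio of risk to $t_*$ is of order $1+n^{1/3}/p$. As a corollary, we obtain p-values that are uniformly valid in the first regime, whether or not the data are linearly separable.

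## 1 Introduction

We observe $n$ independent copies of $(x,y)$, where $x\sim\mathcal N(0,\Sigma)$ takes values in $\mathbb R^p$ and $y=\operatorname{sign}(x^T\beta^*+\epsilon)$. The matrix $\Sigma$ is positive definite, and $\|\beta^*\|_\Sigma^2:=\beta^{*T}\Sigma\beta^*=1$. The noise $\epsilon$ is independent of $x$ and has any distribution on $[-\infty,\infty]$. With $z:=x^T\beta^*$, this says that
$$\mathbb P[y=1\mid x]=F(z)$$
for a nondecreasing *link* $F:\mathbb R\to[0,1]$. The model contains probit and logit regression at every noise level, noiseless labels, randomly flipped labels, and an intercept.

We ask only that the labels carry some signal. Fix $\kappa\in(0,1/5]$, and let $\mathcal F$ be the class of nondecreasing links with $\mathbb E[yz]\ge\kappa$. For example, $\mathcal F$ contains the probit links with noise level $\sigma\in[0,3]$. An estimator is judged by the loss
$$L(\hat\beta):=\big\|\hat\beta/\|\hat\beta\|_\Sigma-\beta^*\big\|_\Sigma^2,\qquad L(0):=4 .$$
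For small $L$, the classifiers $\hat\beta$ and $\beta^*$ disagree with probability about $\sqrt L/\pi$.

Kuchelmeister and van de Geer [20] fit logistic regression to probit labels. They show that $\sqrt L$ is of order at most $\sqrt{\sigma p\log(n)/n}$ for large noise and $p\log(n)/n$ for small noise. So a classifier that does not know the noise can be competitive. We ask how far this goes: can one classifier be *exactly* optimal for *every* noise distribution?

### 1.1 Problems posed by general noise

#### 1.1.1 The rate depends on the link

A smooth link gives an error of order $\sqrt{p/n}$, and a link with a jump gives $p/n$. A general link can look different at every scale, so that the relevant behavior changes with $n$. We need a benchmark that holds link by link.

#### 1.1.2 The link has to be learned

An optimal estimator uses the score of the link, which involves its derivative. A monotone function need not have a derivative that can be estimated. However, the error in $\hat\beta$ smooths the link. We will see that this is enough precisely when $p\gg n^{1/3}$.

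#### 1.1.3 Classical approximations are not uniform

When the noise is small, the data are linearly separable and the maximum likelihood estimator does not exist [8]. The usual normal approximations then give no p-values. A remedy should work without knowing which regime the data come from.

### 1.2 Related results

For logistic noise, Hsu and Mazumdar [18] find the minimax rate for the direction up to logarithms. Chardon, Lerasle and Mourtada [8] remove the logarithms in the range where the maximum likelihood estimator exists. Chen and Mazumdar [9] find the rate for the whole parameter in that range. These results concern one family of links and hold up to constants.

Exact constants go back to Opper and Haussler [23], who derived the classification error $0.442\,p/n$ for noiseless labels by the replica method. Barbier et al. [2] prove a formula for the Bayes risk when the link is fixed and known and $n/p$ converges to a constant. Our equation $tI(t)=p/n$ is their fixed-point equation for large $n/p$. We prove it uniformly in the link and with $n/p$ growing. Link estimation for proportional $n$ and $p$ is studied in [25]. Keeping the optimality of message passing when the model must be estimated is listed as a direction for future work in [29].

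For fixed $p$ and smooth links, efficient semiparametric estimators are known [19, 1]. Smoothed Fisher information was proposed as a finite-sample benchmark for location estimation in [16, 17]. Adaptation to irregular noise in location and linear models is studied in [10, 11].

Our proofs borrow several ideas. Estimating the link by isotonic regression goes back to Cosslett [12]. The iteration is a form of orthogonal, or vector, approximate message passing [22, 24]. We analyze it by conditioning, as in [6, 3, 24], with a non-asymptotic Gaussian representation in the spirit of [21]. The lower bound is an area argument of the type used in [13].

### 1.3 Outline

Section 2 states the results and sketches their proofs. Section 3 shows how monotonicity controls the smoothed Fisher information. Section 4 estimates the score, and Section 5 analyzes the iteration. The main theorems are proved in Section 6. Appendix A contains two Gaussian computations.

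### 1.4 Notation

- $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function.
- $|\cdot|$ is the Euclidean norm, and $P$ is the orthogonal projection onto $(\beta^*)^\perp$.
- For a function on $\mathbb R\times\{-1,1\}$, primes and convolutions refer to the first argument. Its $L^2$-norm for Lebesgue measure times counting measure is $\|\cdot\|$. Functions act on vectors coordinatewise.
- Constants $C$, and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\kappa$ and, where it appears, on the exponent $M$ in $n\le p^M$.
- $O^*(\cdot)$ may additionally hide a factor $(\log n)^C$.

## 2 Main results

### 2.1 The risk for known noise

#### 2.1.1 Statement of the result

Let $\omega,g$ be independent standard Gaussians and $t\in(0,1)$. Define
$$u_t(\omega):=\mathbb E\big[F(\sqrt{1-t}\,\omega+\sqrt t\,g)\mid\omega\big],\qquad I(t):=\mathbb E\,\frac{u_t'(\omega)^2}{u_t(\omega)(1-u_t(\omega))}.$$
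Thus $u_t$ is the link seen along a direction whose angle to $\beta^*$ has squared sine $t$. Let $t_*=t_*(F,n,p)$ be the smallest solution of
$$t\,I(t)=\frac pn. \tag{1}$$
By Lemma 3.1.1, it exists for $n\ge Cp$ and satisfies $(p/n)^2\lesssim t_*\lesssim p/n$. Let
$$\mathcal R(F):=\inf_{\tilde\beta}\sup_{\|\beta^*\|_\Sigma=1}\mathbb E\|\tilde\beta-\beta^*\|_\Sigma^2,$$
where the infimum is over all estimators, including those that use $F$ and $\Sigma$.

**Theorem 2.1.1.** *Fix $M>1$. If $Cp\le n\le p^M$, then for every $F\in\mathcal F$,*
$$\Big|\frac{\mathcal R(F)}{t_*}-1\Big|\lesssim\frac1{(\log(n/p))^{1/3}} .$$

For probit noise with $\sigma\to0$ and $p/n\to0$, at any relative speed, Appendix A.2 gives
$$t_*=(1+o(1))\Big(\frac{b^2}2+\sqrt{\frac{b^4}4+b^2\sigma^2}\Big),\qquad b:=\frac{p}{I_\circ n},\qquad I_\circ\approx0.7206. \tag{2}$$
This joins the two regimes of [20] in one formula with the exact constant. At $\sigma=0$ it gives $\sqrt{t_*}/\pi\approx0.442\,p/n$.

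#### 2.1.2 Idea of the proof

Given a direction with squared error $t$, a scoring step with the link $u_t$ gives squared error $p/(nI(t))$. Monotonicity of $F$ implies that $I(t)$ grows essentially no faster than $t^{-1/2}$ as $t$ decreases. So this update is a contraction in $\log t$, and it reaches $t_*$ in $O(\log\log n)$ steps.

For the lower bound, we add a noisy observation of $\beta^*$ itself. The algorithm bounds from above the information gained from each label. It also bounds the information gained by making the extra observation more precise. These bounds add up to a known total, so they must be tight on average.

### 2.2 Regime 1 ("many covariates")

#### 2.2.1 Statement of the result

The estimator is a form of Fisher scoring, evaluated at approximate leave-one-out fitted values. Put
$$\eta:=\max\Big\{\frac1{\log(n/p)},\Big(\frac n{p^3}\Big)^{1/14}\Big\},\quad m:=\lceil\eta n\rceil,\quad N:=n-m,\quad \rho:=\frac pN,\quad K:=\lceil5\log\log n\rceil .$$
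Collect $N$ observations in $X\in\mathbb R^{N\times p}$ and $y\in\{-1,1\}^N$, and hold out the other $m$ as $(X',y')$. Let $\Lambda_h(\omega):=1/(\pi h\cosh(\omega/h))$. Start from $\psi_0:=y$. For $k=1,\dots,K$, do the following.

1. *Least squares.* Set $b_k:=(X^TX)^{-1}X^T\psi_{k-1}$ and $R_k:=\psi_{k-1}-Xb_k$.
2. *Leave-one-out correction.* Set $w_k:=Xb_k-\frac\rho{1-\rho}R_k$ and $\nu_k:=|w_k|/\sqrt N$, and
$$\omega_k:=w_k/\nu_k,\qquad\beta_k:=b_k/\nu_k,\qquad\hat t_k:=\rho|R_k|^2/|w_k|^2 .$$
3. *Link.* Draw $\zeta_k\sim\mathcal N(0,I_m)$. Let $\hat u_k:\mathbb R\to[0,1]$ be the isotonic regression of $1\{y'=1\}$ on $X'\beta_k+n^{-2}\zeta_k$, extended as a nondecreasing step function. Set $\hat a_k(\cdot,1):=\sqrt{\hat u_k\varphi}$ and $\hat a_k(\cdot,-1):=\sqrt{(1-\hat u_k)\varphi}$.
4. *Score.* Let $h_k$ be the largest power of $2$ below $\eta\hat t_k^{1/2}$. Set
$$f_k:=2\big(\log(\hat a_k*\Lambda_{h_k})\big)',\qquad d_k:=\frac1N\sum_{i=1}^N f_k'(\omega_{k,i},y_i),\qquad\psi_k:=f_k(\omega_k,y)-d_k\omega_k .$$

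Return $\hat\beta:=\beta_K$ and $\hat t:=\hat t_K$. If a step is undefined, return $0$. Each round uses one least squares fit, one isotonic regression and $O(n)$ explicit one-dimensional integrals, which we treat as exact. The estimator uses neither $F$ nor $\Sigma$.

**Theorem 2.2.1.** *There is $\eta_0>0$ such that the following holds if $n>p$ and $\eta\le\eta_0$. For every $F\in\mathcal F$, $\Sigma$ and $\beta^*$, with probability at least $1-n^{-10}$,*
$$L(\hat\beta)=(1+O(\eta))\,t_*,\qquad \hat t=(1+O(\eta))\,t_* .$$
*Moreover, $\mathbb EL(\hat\beta)=(1+O(\eta))t_*$.*

We have $\eta\to0$ whenever $p\ll n\ll p^3$. Throughout this range, by Theorem 2.1.1, knowledge of the noise and the covariance gives no first-order advantage. The estimator also reports its own error.

The bounds are uniform but converge slowly, and we have not optimized them. Gaussianity of the covariates is used throughout.

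#### 2.2.2 Idea of the proof

Isotonic regression estimates any monotone link with Hellinger error $n^{-1/3}$. Differentiating at scale $\sqrt t$ turns this into an error $n^{-1/3}/\sqrt t$ for the score. At $t=t_*$, the score itself has size $\sqrt{I(t)}=\sqrt{p/(nt)}$. The ratio of the two is $(n/p^3)^{1/6}$, whatever the link.

Splitting the sample between rounds would lose a constant factor, so every round reuses the same $N$ observations. The corrections in steps 2 and 4 make $\omega_k$ behave like predictions on new data. We need this on the scale $\sqrt t$, which can be as small as $p/n$.

### 2.3 Regime 2 ("few covariates")

#### 2.3.1 Statement of the result

Define the price of not knowing the noise as
$$\Delta(n,p):=\inf_{\tilde\beta}\ \sup_{F\in\mathcal F,\,\Sigma,\,\beta^*}\ \frac{\mathbb EL(\tilde\beta)}{t_*(F,n,p)} .$$
For $n$ polynomial in $p$, the denominator is the risk for known noise, by Theorem 2.1.1.

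**Theorem 2.3.1.** *For all $p\ge2$ and $n\ge Cp$,*
$$\Delta(n,p)\asymp1+\frac{n^{1/3}}p .$$
*Along a sequence with $p\to\infty$ and $p/n\to0$, we have $\Delta(n,p)\to1$ if and only if $n/p^3\to0$. The lower bounds hold even if $\Sigma$ is known.*

#### 2.3.2 Idea of the proof

The upper bound follows by appending useless covariates until Theorem 2.2.1 applies. For the lower bound, we take a staircase link with about $n^{1/3}$ steps at random positions. A statistician who knows the positions benefits from every jump. One who does not know them cannot locate the jumps, and has about as much information as for a smooth link.

### 2.4 A consequence for p-values

The ordinary $t$-statistics of the last least squares fit are asymptotically valid.

**Proposition 2.4.1.** *In the setting of Theorem 2.2.1, let $v\ne0$ satisfy $v^T\beta^*=0$. Then*
$$\sup_{\xi\in\mathbb R}\left|\,\mathbb P\left[\frac{v^Tb_K}{\sqrt{N^{-1}|R_K|^2\,v^T(X^TX)^{-1}v}}\le\xi\right]-\Phi(\xi)\right|\lesssim\eta .$$

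The proof is in Section 6.4.

## 3 Fisher information & geometry

### 3.1 What monotonicity implies

Let $z=\sqrt{1-t}\,\omega+\sqrt t\,g$, and draw $y$ from $F(z)$. Write $U(\omega,y)$ for the conditional probability of $y$ given $\omega$, which is $u_t$ or $1-u_t$. Put $s:=U'/U$, so that $I=I(t)=\mathbb Es^2$. Define
$$A:=\mathbb E(s')^2,\qquad W:=\mathbb E\,\omega^2s^2 .$$
For fixed $t$, the derivatives of $\log U$ and $\log|U'|$ grow at most polynomially, so integration by parts leaves no boundary terms.

**Lemma 3.1.1.** *There is $t_0=t_0(\kappa)\in(0,1/4)$ such that, for $F\in\mathcal F$ and $t\le t_0$:*

*(a) $1\lesssim I(t)\lesssim t^{-1/2}$;*

*(b) $0\le-tI'(t)/I(t)\le\frac12+Ct^{1/4}\le\frac23$;*

*(c) $A+\mathbb Es^4\lesssim I/t$ and $W\lesssim I\log(1/t)$.*

In particular, $t^{2/3}I(t)$ is nondecreasing on $(0,t_0]$.

*Proof.* We have $\mathbb E[ys]=2\mathbb Eu_t'=\mathbb E[y\omega]\ge\sqrt{1-t}\,\kappa$. By Cauchy–Schwarz, $I\ge(1-t)\kappa^2$. Next, integration by parts in $g$ gives
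$$s=\sqrt{(1-t)/t}\;\mathbb E[g\mid\omega,y]. \tag{3}$$
Given $(\omega,y)$, the law of $g$ has density at most $1/U$ with respect to $\mathcal N(0,1)$. Hence $|s|\le\sqrt{2\log(1/U)/t}$. Since $U$ is monotone in $\omega$,
$$I=\sum_y\int|U'||s|\varphi\,d\omega\lesssim t^{-1/2}\int_0^1\sqrt{\log(1/U)}\,dU .$$
This proves (a). By (3), also $\mathbb E[s^2\mid\omega]\le1/t$. Splitting at $\omega^2=4\log(1/t)$ gives the bound on $W$.

Because $F$ is monotone, $|U'|$ is a Gaussian smoothing of the positive measure $dF$. So $|U'|\exp((1-t)\omega^2/(2t))$ is a Laplace transform, and hence log-convex. It follows that
$$(\log|U'|)''\ge-1/t. \tag{4}$$
Integrating the derivative of $Us^3\varphi$ gives
$$\mathbb E[s^4+3s^2s'-\omega s^3]=0. \tag{5}$$
We have $(\log|U'|)'=s+s'/s$. Integration by parts and (5) yield
$$\mathbb E[s^2(\log|U'|)'']=-\mathbb E[(s^3+2ss'-\omega s^2)(s+s'/s)]=-2A+\mathbb E[\omega ss'] .$$
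By (4), therefore, $2A\le I/t+\sqrt{AW}$. This gives first $A\lesssim I/t$, and then $A\le(\frac12+Ct^{1/4})I/t$. Part (b) follows from the identity $I'=-(I+A)/(1-t)$ of Appendix A.1. Finally, (5) gives $\sqrt{\mathbb Es^4}\le\sqrt W+3\sqrt A$. ∎

### 3.2 The geometry of root densities

For $c=(\mu,r)$ with $\mu,r>0$, let $a_c$ be the square root of the joint density of $(\mu z+r\gamma,y)$. Here $\gamma$ is a standard Gaussian independent of $(z,y)$. Put $t:=r^2/|c|^2$. If $|c|=1$, then $a_c=\sqrt{U\varphi}$, and we also write $a_t$.

**Lemma 3.2.1.** *If $1/2\le|c|\le2$ and $t\le t_0$, then*
$$\|a_c'\|^2\lesssim I,\qquad\|a_c''\|^2+\|\partial_ta_t\|^2\lesssim I/t,\qquad\|\nabla_ca_c\|^2\lesssim I\log(1/t).$$

*Proof.* We have $a_c(\omega,y)=|c|^{-1/2}a_t(\omega/|c|,y)$. For $a=a_t$, direct calculation and the equation for $U$ in Appendix A.1 give
$$\frac{2a'}a=s-\omega,\qquad\frac{4a''}a=2(s'-1)+(s-\omega)^2,\qquad\frac{4(1-t)\,\partial_ta}a=s'+s^2-\omega s .$$
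The first two bounds follow from Lemma 3.1.1. The angular derivative of $a_c$ has squared norm $\lesssim t\|\partial_ta_t\|^2\lesssim I$. The radial derivative has squared norm $\lesssim\|a/2+\omega a'\|^2\lesssim1+W$. ∎

## 4 Estimating the score

### 4.1 From Hellinger error to score error

**Lemma 4.1.1.** *Let $\eta$ be small. Let $c=(\mu,r)$ satisfy $\big||c|-1\big|\le\eta$ and $t\le\eta^4$. Suppose that*
$$\hat a\ge0,\qquad\|\hat a-a_c\|\lesssim\eta^2r\sqrt I,\qquad h\asymp\eta r ,$$
*and put $f:=2(\log(\hat a*\Lambda_h))'$. With $f$ and its derivatives evaluated at $(\mu z+r\gamma,y)$:*

*(a) $\sup|f^{(j)}|\lesssim h^{-j-1}$ for $j\le3$, and $\mathbb E(f^{(j)})^2\lesssim h^{-2j}I$ for $j\le2$;*

*(b) $\mathbb Ef^2=1+I+O(\eta I)$, $\ \mathbb Ef'=-1-I+O(\eta I)$, and $\mathbb E[fz]=-1+O(\eta\sqrt I)$.*

*Proof.* Rescaling changes all quantities by factors $1+O(\eta)$, so assume $|c|=1$. Write $a:=a_c$ and $\bar a:=\hat a*\Lambda_h$. Each label has probability at least $\kappa^2/4$, so neither component of $\hat a$ vanishes, and $\bar a>0$.

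The kernel satisfies $h^j|\Lambda_h^{(j)}|\lesssim\Lambda_h$ for $j\le4$. Hence the ratios $G_j:=h^j\bar a^{(j)}/\bar a$ are bounded. The function $h^{j+1}f^{(j)}$ is a polynomial in $G_1,\dots,G_{j+1}$ without constant term. This gives the bounds on the suprema.

Since the kernel is even, Young's inequality and Taylor's formula give
$$\|\bar a-a\|+h\|\bar a'-a'\|+h^2\|\bar a''\|+h^3\|\bar a'''\|\lesssim\|\hat a-a\|+h^2\|a''\|\lesssim\eta h\sqrt I. \tag{6}$$
Writing $aG_j=(a-\bar a)G_j+h^j\bar a^{(j)}$, we get $\|aG_j\|\lesssim h\sqrt I$ for $1\le j\le3$. This completes (a).

Let $\ell:=2a'/a=s-\omega$. Then $a(f-\ell)=2(a-\bar a)G_1/h+2(\bar a'-a')$. So (6) gives $\mathbb E(f-\ell)^2\lesssim\eta^2I$. Part (b) follows from $\mathbb E\ell^2=1+I$, from $\mathbb Ef'=-\mathbb E[f\ell]$, and from
$$\mathbb E[\ell z]=tI/\mu-\mu=-1+O(\sqrt t),$$
which is a consequence of (3). ∎

### 4.2 Isotonic regression

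Isotonic regression of binary responses maximizes the likelihood over nondecreasing links. We use the following known bound. It is the general Hellinger bound for maximum likelihood ([28, Theorem 1], or [26, Theorem 7.4]), combined with the bracketing entropy $C/\varepsilon$ of bounded monotone functions [27, Theorem 2.7.5].

**Theorem 4.2.1.** *There is a universal $C$ with the following property. Let $(\omega_i,y_i)_{i\le m}$ be i.i.d., with $u(\omega)=\mathbb P[y=1\mid\omega]$ nondecreasing. Let $\hat u$ maximize the likelihood over nondecreasing functions into $[0,1]$. With probability at least $1-C\exp(-m^{1/3}/C)$,*
$$\mathbb E_\omega\Big[(\sqrt{\hat u}-\sqrt u)^2+(\sqrt{1-\hat u}-\sqrt{1-u})^2\Big]\le Cm^{-2/3}.$$

## 5 Concentration for the iteration

### 5.1 Two versions

Replacing every $x_i$ by $Q^Tx_i$, for an invertible matrix $Q$, replaces $\beta_k$ by $Q^{-1}\beta_k$ and leaves $\omega_k$ and $\hat t_k$ unchanged. So we assume $\Sigma=I_p$ from now on. We analyze two versions of the iteration together.

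The *adaptive version* is that of Section 2.2. For it we put $\lambda:=0$ and $M:=3$.

The *oracle version* knows $F$ and $\Sigma$. Here $n\le p^M$, $\eta:=1/\log(n/p)$, $\eta n\le N\le n$ and $0\le\lambda\le\eta^{-3}p/t_*$. Besides $N$ labelled observations, it receives
$$x_0:=\sqrt\lambda\,\beta^*+\zeta_0,\qquad\zeta_0\sim\mathcal N(0,I_p)\text{ independent of the sample}.$$
It makes three changes.

- In step 1, it adds $\sqrt\lambda\,x_0/N$ to $b_k$ after computing $R_k$.
- In step 2, it uses $\hat t_k:=\rho(\lambda+|R_k|^2)/|w_k|^2$.
- In step 3, it uses $\hat a_k:=a_{\bar c}$, where $\bar c$ is $\big((|\beta_k|^2-\hat t_k)^{1/2},\hat t_k^{1/2}\big)$ rounded to $n^{-20}\mathbb Z^2$.

Let $t(N,\lambda)$ be the unique solution in $(0,t_0]$ of
$$t\,(\lambda+NI(t))=p .$$

**Proposition 5.1.1.** *If $\eta$ is small enough, then in either version, with probability at least $1-n^{-10}$, we have $\langle\beta_K,\beta^*\rangle>0$ and*
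$$L(\beta_K),\ \ \sin^2\angle(\beta_K,\beta^*),\ \ |P\beta_K|^2,\ \ \hat t_K\ =\ (1+O(\eta))\,t(N,\lambda).$$

Write $t_\infty:=t(N,\lambda)$. By Lemma 3.1.1, $t_\infty\gtrsim\eta^3t_*\gtrsim(p/n)^3$. Small $\eta$ forces both $n/p$ and $p$ to be large. We will use freely that $\rho^{1/4}\log(n/p)$ and all terms $O^*(p^{-1/3})$ are at most $\eta^2$.

### 5.2 A Gaussian representation

Let $X^+:=(X^TX)^{-1}X^T$, $H:=XX^+$ and $z:=X\beta^*$. Put $v_0:=P\zeta_0/|P\zeta_0|$ and $\gamma_0:=Xv_0$. In the adaptive version, $\zeta_0$ is only an auxiliary variable. Then
$$Xx_0=(\sqrt\lambda+\langle\zeta_0,\beta^*\rangle)z+|P\zeta_0|\gamma_0. \tag{7}$$

Starting from $E_0:=\operatorname{span}(z,\gamma_0)$, we define $H$-invariant subspaces $E_k\subset\mathbb R^N$. Choose a unit vector $q_k\perp E_{k-1}$ with $\psi_{k-1}\in E_{k-1}+\mathbb Rq_k$. As $H$ is a projection, there are $B_k\in[0,1]$ and a unit vector $q_k'\perp E_{k-1}+\mathbb Rq_k$ with
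$$Hq_k=B_kq_k+\sqrt{B_k(1-B_k)}\,q_k',\qquad Hq_k'=\sqrt{B_k(1-B_k)}\,q_k+(1-B_k)q_k'. \tag{8}$$
Set $E_k:=E_{k-1}+\operatorname{span}(q_k,q_k')$.

For the held-out data, let $v_1,v_2,\dots$ be the Gram–Schmidt orthonormalization of $P\beta_1,P\beta_2,\dots$. Put $z':=X'\beta^*$ and $\gamma_k':=X'v_k$. In degenerate cases, and after the iteration has stopped, complete the orthonormal systems in any fixed way.

**Rounding.** In step 3 of the adaptive version, we round the coordinates of $\beta_k$ in the system $\beta^*,v_1,\dots,v_k$ to $n^{-20}\mathbb Z$. This shifts the mean of the Gaussian vector $X'\beta_k+n^{-2}\zeta_k$ by at most $\sqrt{K+1}\,\|X'\|_{\rm op}\,n^{-20}$. Summed over the rounds, it changes the law of the output by at most $n^{-16}$ in total variation. So it suffices to analyze the rounded iteration.

**Lemma 5.2.1.** *On an extended probability space there are $\gamma_1,\dots,\gamma_K\in\mathbb R^N$ with the following properties. The vectors $\gamma_0,\dots,\gamma_K,\gamma_1',\dots,\gamma_K',\zeta_1,\dots,\zeta_K$ are independent standard Gaussians, independent of $(z,y,z',y')$. With probability at least $1-n^{-12}$, for all $k\le K$,*
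$$B_k=\rho\,(1+O^*(p^{-1/2})),\qquad|\sqrt Nq_k'-\gamma_k|=O^*(1). \tag{9}$$

*Proof.* Let the past at round $k$ consist of $z,y,\zeta_0,\gamma_0$, the held-out data, the auxiliary variables drawn so far, and $X^+q_l$ and $Hq_l$ for $l<k$. Since $X^+H=X^+$, the past determines $X^+$ on $E_{k-1}$. It therefore determines $\psi_{k-1}$ and $q_k$.

We claim that, given the past, the law of $X$ is invariant under $X\mapsto OX$ for every orthogonal $O$ that fixes $E_{k-1}$ pointwise. For $k=1$, this holds because the restriction of $X$ to $\{\beta^*,v_0\}^\perp$ is an independent Gaussian matrix. Suppose it holds at round $k$, and consider those $O$ that also fix $q_k$. They leave $X^+q_k$ unchanged and send $Hq_k$ to $OHq_k$. After conditioning on these two vectors, the law of $X$ is still invariant under those $O$ that fix $Hq_k$ too. This is the claim for round $k+1$.

So, given the past, $H$ restricted to $E_{k-1}^\perp$ is a uniformly random projection of rank $p-k-1$ in dimension $N-2k$. Hence $B_k$ has the beta distribution with parameters $(p-k-1)/2$ and $(N-p-k+1)/2$. Also, $q_k'$ is uniform on the unit sphere of $(E_{k-1}+\mathbb Rq_k)^\perp$.

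Multiply $q_k'$ by an independent $\chi_{N-2k-1}$ variable, and add an independent standard Gaussian vector in $E_{k-1}+\mathbb Rq_k$. The result $\gamma_k$ is standard Gaussian given the past. Standard $\chi^2$ tail bounds give (9).

Finally, $v_k$ is determined before $X'v_k$ is used, and it is orthogonal to $\beta^*,v_1,\dots,v_{k-1}$. So $\gamma_k'$ is standard Gaussian given all earlier vectors. ∎

### 5.3 A uniform law of large numbers

Let $\Gamma$ be the matrix with columns $z,\gamma_0,\dots,\gamma_K$. For $c=(\mu,c_0,\dots,c_K)$, put $r:=|(c_0,\dots,c_K)|$ and $t:=r^2/|c|^2$. The coordinates of $(\Gamma c,y)$ are i.i.d. with root density $a_{(\mu,r)}$.

Let $\mathcal G$ be the set of all functions $f_k$ that can arise from a rounded vector of norm at most $2$ and a dyadic bandwidth in $[n^{-3},1]$. It has at most $\exp(CK\log n)$ elements. It depends only on $z',y'$, the $\gamma_l'$ and $\zeta_1,\dots,\zeta_K$, so it is independent of $(\Gamma,y)$. Its elements and their first three derivatives are $O(n^{12})$, as in the proof of Lemma 4.1.1.

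We work on the intersection of (9) with the following three events. It has probability at least $1-n^{-11}$.

**(E1)** The entries of $\Gamma$ are $O^*(1)$, and $\Gamma^Ty=\mathbb E[\Gamma^Ty]+O^*(\sqrt N)$. Moreover,
$$\|\Gamma^T\Gamma/N-I_{K+2}\|_{\rm op}=O^*(N^{-1/2}),\qquad\|X^TX/N-I_p\|_{\rm op}\lesssim\sqrt\rho ,$$
$\langle\zeta_0,\beta^*\rangle=O^*(1)$, and $|P\zeta_0|=\sqrt p+O^*(1)$. These are standard Gaussian bounds.

**(E2)** In the adaptive version, the conclusion of Theorem 4.2.1 holds in every round and for every rounded vector of norm at most $2$ with positive first coordinate. This is a union bound over $\exp(CK\log n)$ fixed choices.

**(E3)** Let $f\in\mathcal G$ and $|c|\le2$. If $Z$ is one of $f^2,(f')^2,(f'')^2,f'$, evaluated at $(\Gamma c,y)$, then
$$\Big|\sum_i(Z_i-\mathbb EZ)\Big|=O^*\big(\sqrt{N\mathbb EZ^2}+\sup|Z|+1\big).$$
If $Z$ is $f$ times a column of $\Gamma$, the same holds with $f$ in place of $Z$ on the right.

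To obtain (E3), condition on $\mathcal G$. Truncate the factor from $\Gamma$ at $\log n$. Apply Bernstein's inequality with a union bound over $\mathcal G$ and an $n^{-40}$-net of values of $c$. The derivative bounds extend the result from the net to all $c$.

### 5.4 One round

Call round $k$ *$\delta$-accurate with coefficients $c$* if $\mu>0$ and
$$\omega_k=\Gamma c+e,\qquad|e|\le\delta r\sqrt p,\qquad\big||c|-1\big|\le\delta\sqrt\rho, \tag{10}$$
$$\big|(\langle\beta_k,\beta^*\rangle,|P\beta_k|)-(\mu,r)\big|\lesssim\sqrt\rho\,r,\qquad\hat t_k=(1+O(\sqrt\rho+\delta))r^2. \tag{11}$$
The constants in (11) will not depend on $k$.

**Lemma 5.4.1.** *Round $1$ is $O^*(p^{-1/2})$-accurate, with $t\asymp p/(\lambda+N)$. Suppose that round $k<K$ is $\delta$-accurate, with $p^{-1/2}\le\delta\le p^{-1/3}$ and $t_\infty\lesssim t\lesssim\rho$. Then round $k+1$ is $O^*(\delta)$-accurate, and its value of $t$ is*
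$$t_+=(1+O(\eta))\,\frac p{\lambda+NI(t)} .$$

*Proof.* We prove the second statement first and drop the index $k$. Put $I:=I(t)$ and $S^2:=\lambda+NI$. Since $t\gtrsim t_\infty$, we have
$$rS\gtrsim\sqrt p. \tag{12}$$

*Step 1: the score is accurate.* In the oracle version, (11) gives $|\bar c-(\mu,r)|\lesssim(\sqrt\rho+\delta)r$. By Lemma 3.2.1,
$$\|a_{\bar c}-a_{(\mu,r)}\|\lesssim(\sqrt\rho+\delta)\,r\sqrt{I\log(n/p)}\lesssim\eta^2r\sqrt I. \tag{13}$$

In the adaptive version, let $(\bar\mu,\bar c_1,\dots,\bar c_k)$ be the rounded coordinates of $\beta_k$. Put $\bar c:=\big(\bar\mu,(\sum_l\bar c_l^2+n^{-4})^{1/2}\big)$. Here $r\gtrsim p/n$, so (11) gives $|\bar c-(\mu,r)|\lesssim\sqrt\rho\,r$, and (13) holds again. The Hellinger distance between $\mathcal N(0,1)$ and $\mathcal N(0,|\bar c|^2)$ is $O(||\bar c|-1|)$. So by (E2),
$$\|\hat a-a_{\bar c}\|\lesssim m^{-1/3}+\delta\sqrt\rho+\rho\lesssim\eta^2\sqrt{p/n}\lesssim\eta^2r\sqrt I .$$
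The middle inequality uses $\eta^{14}\ge n/p^3$, and the last uses (12).

In both versions, therefore, $f\in\mathcal G$ and Lemma 4.1.1 applies. Note that $1/h=O^*(1/r)$.

*Step 2: empirical moments.* We suppress the argument $y$. By (E3), (12) and Lemma 4.1.1(a), for $j\le2$,
$$|f^{(j)}(\Gamma c)|^2=N\mathbb E(f^{(j)})^2+O^*(p^{-1/2}r^{-2j}S^2)=O^*(r^{-2j}S^2).$$
We now pass from $\Gamma c$ to $\omega$. The bound on $\sup|f'|$ gives $|f(\omega)-f(\Gamma c)|=O^*(\delta S)$. For $j\in\{0,1\}$, Taylor's formula gives the $\ell^1$-bound
$$\sum_i|f^{(j)}(\omega)_i-f^{(j)}(\Gamma c)_i|\le|f^{(j+1)}(\Gamma c)|\,|e|+\sup|f^{(j+2)}|\,|e|^2=O^*(\delta r^{-j}S\sqrt p).$$
Gaussian integration by parts gives $\mathbb E[f\gamma_l]=c_l\mathbb Ef'$. Together with (E1) and (E3), we obtain
$$\begin{aligned}|f(\omega)|^2&=N\mathbb Ef^2+O^*(\delta S^2),&Nd&=N\mathbb Ef'+O^*(\delta S\sqrt p/r),\\ \langle f(\omega),z\rangle&=N\mathbb E[fz]+O^*(\delta S\sqrt p),&\langle f(\omega),\gamma_l\rangle&=Nc_l\mathbb Ef'+O^*(\delta S\sqrt p).\end{aligned}$$

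Write $\psi=\chi-d\mu z$, where $\chi:=f(\omega)-d(\omega-\mu z)$. Since $r\sqrt I\lesssim t^{1/4}\lesssim\eta$, we have $|d|r\sqrt N\lesssim\eta S$. By (E1) and (10), $|\omega-\mu z|\lesssim r\sqrt N$ and
$$\langle\omega-\mu z,z\rangle=O^*(\delta r\sqrt{Np}),\qquad\langle\omega-\mu z,\gamma_l\rangle=Nc_l+O^*(\delta r\sqrt{Np}).$$
As $|c_l|\le r$, the terms containing $c_l$ cancel in $\langle\chi,\gamma_l\rangle$ up to the stated errors. Thus
$$|\chi|^2=N\mathbb Ef^2+O(\eta S^2),\qquad\langle\chi,z\rangle=N\mathbb E[fz]+O^*(\delta S\sqrt p),\qquad\langle\chi,\gamma_l\rangle=O^*(\delta S\sqrt p). \tag{14}$$

*Step 3: the new fitted values.* Let $\Pi$ be the projection onto $E_0$, and expand
$$\chi=\Pi\chi+\sum_{l=1}^{k+1}(\alpha_lq_l+\alpha_l'q_l').$$
By (9) and (14), $\alpha_l'=O^*(\delta S\sqrt\rho)$. By (E1) and (14),
$$N\,\Pi\chi=\big(N\mathbb E[fz]+O^*(\delta S\sqrt p)\big)z+O^*(\delta S\sqrt p)\,\gamma_0 .$$
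Pythagoras' theorem and Lemma 4.1.1(b) now give
$$\lambda+|\alpha|^2=\lambda+N\big(\mathbb Ef^2-(\mathbb E[fz])^2\big)+O(\eta S^2)=(1+O(\eta))S^2. \tag{15}$$

The new vector $w$ equals $T\psi+\sqrt\lambda\,Xx_0/N$, where $T:=(H-\rho I_N)/(1-\rho)$. The map $T$ is the identity on $E_0$. By (8) and (9),
$$Tq_l=O^*(\rho p^{-1/2})\,q_l+\sqrt\rho\,\big(1+O(\rho)+O^*(p^{-1/2})\big)q_l',\qquad Tq_l'=O(\sqrt\rho)\,q_l+O(1)\,q_l' .$$
So the coefficient of $q_l$ in $Nw$ is $O^*(\delta pS)$. Replacing each $q_l'$ by $\gamma_l/\sqrt N$ changes $Nw$ by $O^*(S\sqrt p)$. With (7), we arrive at $Nw=\Gamma\tilde c+\tilde e$, where $|\tilde e|=O^*(\delta pS)$ and
$$\begin{aligned}\tilde\mu&=\lambda+N(\mathbb E[fz]-\mu\mathbb Ef')+O^*(\delta S\sqrt p/r)=(1+O(\eta))S^2,\\ \tilde c_0&=\sqrt{\lambda p}+O^*(\delta S\sqrt p),\\ \tilde c_l&=\sqrt p\,\alpha_l(1+O(\rho))+O^*(\delta S\sqrt p)\qquad(1\le l\le k+1).\end{aligned}$$
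The remaining coefficients are zero. The first line uses (12) and Lemma 4.1.1(b). By (15),
$$\tilde r^2=p(\lambda+|\alpha|^2)\big(1+O(\rho)+O^*(\delta)\big)=(1+O(\eta))\,pS^2. \tag{16}$$
As $p/S^2\lesssim\rho$, the formula for $t_+=\tilde r^2/(\tilde\mu^2+\tilde r^2)$ follows. Also $|\tilde e|=O^*(\delta)\,\tilde r\sqrt p$.

Divide by $N\nu$ to obtain the new $\omega_+,c_+,e_+$. Then $|\omega_+|^2=N$ and (E1) give the last part of (10).

*Step 4: the new estimate.* We have $R=(I_N-H)\chi$. By (8) and (9), $|R|^2=|\alpha|^2+O(\rho S^2)+O^*(\delta S^2)$. Since $\hat t_+=p(\lambda+|R|^2)/(N\nu)^2$, the second part of (11) follows from (16).

Next, $|X\beta_+-\omega_+|\lesssim\rho S/\nu\lesssim r_+\sqrt p$. Put $v:=\beta_+-\mu_+\beta^*$. Then $Xv$ differs from $\sum_lc_{+,l}\gamma_l$ by a vector of norm $O(r_+\sqrt p)$. So
$$|Xv|=(1+O(\sqrt\rho))\,r_+\sqrt N,\qquad|\langle Xv,X\beta^*\rangle|\lesssim\sqrt\rho\,r_+N .$$
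By (E1), $|v|=(1+O(\sqrt\rho))r_+$ and $|\langle v,\beta^*\rangle|\lesssim\sqrt\rho\,r_+$. This is the first part of (11).

*Round 1.* Take $f=\chi=y$, $d=0$, $\delta=p^{-1/2}$ and $S^2=\lambda+N$. Then (14) holds by (E1), with $\mathbb Ef^2=1$ and $\kappa\le\mathbb E[fz]\le\sqrt{2/\pi}$. Steps 3 and 4 apply, now with $\tilde\mu=\lambda+N\mathbb E[yz]+O^*(S\sqrt p\,\delta)\asymp S^2$ and $\lambda+|\alpha|^2\asymp S^2$. ∎

*Proof of Proposition 5.1.1.* Let $t_k$ be the value of $t$ in round $k$. The map $t\mapsto p/(\lambda+NI(t))$ fixes $t_\infty$. By Lemma 3.1.1(b), its logarithmic derivative lies in $[0,2/3]$. So Lemma 5.4.1 gives
$$\log(t_{k+1}/t_\infty)=\theta_k\log(t_k/t_\infty)+O(\eta),\qquad\theta_k\in[0,2/3]. \tag{17}$$
We check that the hypotheses of that lemma persist.

- We have $t_1\ge\kappa_1t_\infty$ for a constant $\kappa_1\le1/2$. By (17), this bound is preserved for small $\eta$.
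- Since $I\gtrsim1$, we have $t_k\lesssim\rho$ with a constant independent of $k$.
- The accuracy after $K$ rounds is $(\log n)^{CK}p^{-1/2}\le p^{-1/3}$, because $n\le p^M$.

Finally, $|\log(t_1/t_\infty)|\lesssim\log n$ and $(2/3)^K\log n\le1/\log n\le\eta$. Hence $t_K=(1+O(\eta))t_\infty$, and (10) and (11) give the result. ∎

## 6 Proofs of the main theorems

### 6.1 Many covariates

*Proof of Theorem 2.2.1.* Apply Proposition 5.1.1 to the adaptive version. Since $N=(1-O(\eta))n$, Lemma 3.1.1(b) gives $t(N,0)=(1+O(\eta))t_*$. The statement about the expectation follows from $L\le4$ and $t_*\gtrsim n^{-2}$. ∎

### 6.2 Known noise

Let $\eta:=1/\log(n/p)$. The upper bound in Theorem 2.1.1 is Proposition 5.1.1 for the oracle version with $N=n$ and $\lambda=0$.

For the lower bound, let $\beta^*$ be uniform on the sphere. Let $J(N,\lambda)$ be the mutual information between $\beta^*$ and the data consisting of $N$ observations and $x_0$. Let $\operatorname{mmse}(\lambda)$ be the Bayes risk for squared error when $N=n$. It is nonincreasing in $\lambda$, and $\mathcal R(F)\ge\operatorname{mmse}(0)$. The I-MMSE identity [15], applied conditionally on the observations, states that
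$$\partial_\lambda J(n,\lambda)=\tfrac12\operatorname{mmse}(\lambda). \tag{18}$$
The same identity shows that $J(0,\cdot)$ is concave.

Put $\lambda_0:=\eta^{1/3}p/t_*$ and $\lambda_1:=\eta^{-3}p/t_*$, and note that $p/\lambda_0\le\eta$. Let $D(t):=\frac12\int_0^tI$, so that $D(t)\asymp tI(t)$ by Lemma 3.1.1(b). For real $N\in[0,n]$ and $\lambda\ge\lambda_0$, define
$$\Psi(N,\lambda):=\min_{0<t\le t_0}\Big\{ND(t)+\frac{\lambda t}2-\frac p2\log t\Big\}.$$
The unique minimizer is $t(N,\lambda)\le p/\lambda$. Hence
$$\partial_N\Psi=D(t(N,\lambda)),\qquad\partial_\lambda\Psi=\tfrac12t(N,\lambda),\qquad0\le\Psi(n,\lambda)-\Psi(0,\lambda)\le nD(p/\lambda).$$
By (1) and Lemma 3.1.1(b),
$$nD(p/\lambda_0)\lesssim\eta^{-1/3}p,\qquad nD(p/\lambda_1)\lesssim\eta p. \tag{19}$$

**Lemma 6.2.1.** $J(n,\lambda_0)-J(0,\lambda_0)\le\Psi(n,\lambda_0)-\Psi(0,\lambda_0)+C\eta^{2/3}p$.

*Proof.* Consider the first $N$ observations and $x_0$. Suppose that they give a unit vector $\tilde\beta$ with the following property, for a deterministic $t^\circ\le p/\lambda_0$. With probability at least $1-n^{-10}$, its angle to $\beta^*$ is acute and has squared sine $t=(1+O(\eta))t^\circ$.

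Predict the next label by
$$\tilde u:=(1-2\xi)\,u_{t^\circ}(x^T\tilde\beta)+\xi,\qquad\xi:=(p/n)^2 .$$
By the chain rule, $J(N+1,\lambda_0)-J(N,\lambda_0)$ is at most the expected Kullback–Leibler divergence from the Bernoulli law $F(x^T\beta^*)$ to the Bernoulli law $\tilde u$. On the good event, the expectation over $x$ equals
$$\int_0^t\frac{I(\tau)}{2(1-\tau)}\,d\tau+\mathbb E_x\operatorname{KL}(u_t,\tilde u),$$
by Appendix A.1. The first term is $(1+O(\eta))D(t^\circ)$.

If a likelihood ratio is at most $1/\xi$, the divergence is at most $C(1+\log(1/\xi))$ times the squared Hellinger distance [5, Lemma 5]. By Lemma 3.2.1, the second term is therefore
$$\lesssim\eta^{-1}\big(\|a_t-a_{t^\circ}\|^2+\xi\big)\lesssim\eta D(t^\circ)+\eta p/n .$$
Off the good event, the divergence is at most $\log(1/\xi)$. We conclude that
$$J(N+1,\lambda_0)-J(N,\lambda_0)\le(1+C\eta)D(t^\circ)+C\eta p/n .$$

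For $N<\eta n$, take $\tilde\beta=x_0/|x_0|$ and $t^\circ=p/\lambda_0$. By (19), these terms sum to $O(\eta^{2/3}p)$. For $N\ge\eta n$, Proposition 5.1.1 allows $t^\circ=t(N,\lambda_0)$. This is decreasing in $N$, so the sum of the terms $D(t^\circ)$ is at most $\int_0^n\partial_N\Psi\,dN$. Another use of (19) finishes the proof. ∎

**Lemma 6.2.2.** $J(0,\lambda_1)-J(0,\lambda_0)\ge\Psi(0,\lambda_1)-\Psi(0,\lambda_0)-C\eta p$.

*Proof.* The capacity of the Gaussian channel gives $J(0,\lambda)\le\frac p2\log(1+\lambda/p)$. Equality would hold for an input with law $\mathcal N(0,I_p/p)$. Write that input as $V\beta^*$, where $V\ge0$ is independent of $\beta^*$ and $\mathbb EV^2=1$. The output carries information at most $\frac12\log(1+\lambda)$ about $V$, even if $\beta^*$ is given. By the chain rule and concavity,
$$\tfrac p2\log(1+\lambda/p)\le\mathbb EJ(0,\lambda V^2)+\tfrac12\log(1+\lambda)\le J(0,\lambda)+\tfrac12\log(1+\lambda).$$
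Now use $\Psi(0,\lambda_1)-\Psi(0,\lambda_0)=\frac p2\log(\lambda_1/\lambda_0)$, $p/\lambda_0\le\eta$ and $\log\lambda_1\lesssim\eta p$. ∎

*Proof of the lower bound in Theorem 2.1.1.* We have $J(n,\lambda_1)\ge J(0,\lambda_1)$. So the two lemmas and (19) give
$$J(n,\lambda_1)-J(n,\lambda_0)\ge\Psi(0,\lambda_1)-\Psi(n,\lambda_0)-C\eta^{2/3}p\ge\Psi(n,\lambda_1)-\Psi(n,\lambda_0)-C\eta^{2/3}p .$$
By (18), this says that
$$\int_{\lambda_0}^{\lambda_1}\big(t(n,\lambda)-\operatorname{mmse}(\lambda)\big)\,d\lambda\lesssim\eta^{2/3}p .$$
By Proposition 5.1.1, the integrand is at least $-C\eta p/\lambda$. So the integral over $[2\lambda_0,\lambda_1]$ is at least $-C\eta^{2/3}p$. On $[\lambda_0,2\lambda_0]$, the integrand is at least $t(n,2\lambda_0)-\operatorname{mmse}(0)$. Therefore
$$\operatorname{mmse}(0)\ge t(n,2\lambda_0)-C\eta^{1/3}t_* .$$
The number $t=t(n,2\lambda_0)\le t_*$ satisfies $ntI(t)=p-2\lambda_0t\ge(1-2\eta^{1/3})p$. By Lemma 3.1.1(b), $t\ge(1-2\eta^{1/3})^3t_*$. ∎

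### 6.3 Few covariates

#### 6.3.1 The upper bound

If $n$ is bounded, then $t_*\gtrsim1$ and there is nothing to prove. Otherwise let $p':=\max\{p,\lceil C_1n^{1/3}\rceil\}$, with $C_1$ large enough for Theorem 2.2.1 to apply in dimension $p'$. Append $p'-p$ independent standard Gaussian covariates, run the estimator, and keep its first $p$ coordinates.

By equivariance, the component of the output orthogonal to $\beta^*$ has a uniformly random direction, given its length and the component along $\beta^*$. Dropping the extra coordinates therefore multiplies the squared tangent of the angle by a factor with conditional mean $(p-1)/(p'-1)$. Integrating Lemma 3.1.1(b) gives $t_*(F,n,p')\lesssim(p'/p)^2\,t_*(F,n,p)$. So the risk is $\lesssim(p'/p)\,t_*(F,n,p)$, and $\Delta\lesssim1+n^{1/3}/p$.

#### 6.3.2 A random staircase

Let $F_0(z):=\frac12+\frac z4$ on $[-1,1]$, extended as a constant on both sides. Let $I_0:=\mathbb E[F_0'(z)^2/(F_0(z)(1-F_0(z)))]$. Split $[-1,1]$ into cells of width $w$, and draw independent uniform points $\tau_j$, one in each cell. Let $F_1$ be the step function that starts at $1/4$ and jumps by $w/4$ at each $\tau_j$.

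For $\theta\in(0,1]$, put $F:=(1-\theta)F_0+\theta F_1$. Then $|F-F_0|\le\theta w/4$. Also $F\in\mathcal F$, because $\mathbb E[yz]=2\int\varphi\,dF\ge\varphi(1)>1/5$.

**Lemma 6.3.1.** *For every estimator $\tilde\beta$, there are $\beta^*$ and a link $F$ of this form such that*
$$\mathbb EL(\tilde\beta)\ge\big(1-C\sqrt{p/n}\big)\frac{p-1}{n\bar I},\qquad\bar I:=(1+Cw)\big(I_0+\theta^2(e^{n\theta^2w^3}-1)\big).$$

*Proof.* Average the likelihood over the $\tau_j$. The result $Z(z_1,\dots,z_n,y)$ is bounded below and Lipschitz in $z_i=x_i^T\beta^*$. In a unit direction $v\perp\beta^*$, the score is $\sum_i(x_i^Tv)\,\partial_i\log Z$. The $x_i^Tv$ are independent standard Gaussians, independent of $(z,y)$. So the Fisher information in this direction is
$$n\,\mathbb E(\partial_1\log Z)^2=n\,\mathbb E\,\frac{\bar F'(z_1)^2}{\bar F(z_1)(1-\bar F(z_1))},$$
where $\bar F$ is the posterior mean of $F$ given the other $n-1$ pairs $(z_i,y_i)$.

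Let $\pi_j$ be the posterior density of $\tau_j$. On cell $j$, we have $\bar F'=\frac14+\frac\theta4(w\pi_j-1)$, and $w\pi_j-1$ has mean zero at almost every point. Let $l_j$ be the likelihood of $\tau_j$, and let $\tau_j'$ be an independent copy of $\tau_j$. By Jensen's inequality,
$$1+\frac1w\,\mathbb E\int_{\text{cell }j}(w\pi_j-1)^2=\mathbb E[w\pi_j(\tau_j)]\le\mathbb E\,\frac{l_j(\tau_j)}{l_j(\tau_j')}\le(1+\theta^2w^3)^n .$$
The last step holds because an observation falls in the cell with probability at most $w$, and then contributes a $\chi^2$-divergence of at most $\theta^2w^2/3$. Since $|\bar F-F_0|\le w/4$, summing over the cells bounds the Fisher information by $n\bar I$.

Write $\beta^*=(\vartheta,\sqrt{1-|\vartheta|^2})$, and put $b:=(p/n)^{1/4}$. Give the coordinates of $\vartheta$ independent squared-cosine priors on $[-b/\sqrt p,b/\sqrt p]$. Each prior has Fisher information $\pi^2p/b^2$. The sample information about each coordinate is at most $n\bar I/(1-b^2)$. By the van Trees inequality [14], the Bayes risk for a coordinate is at least the reciprocal of the sum of these two numbers. Sum over the $p-1$ coordinates. ∎

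#### 6.3.3 Proof of Theorem 2.3.1

Let $u_{0,t}$ and $u_{1,t}$ be the smoothed versions of $F_0$ and $F_1$. The derivative $u_{1,t}'$ is a sum of $2/w$ Gaussian bumps, each of mass $w/4$ and width of order $\sqrt t$. Dropping the nonnegative cross terms gives, for $t\le1/2$,
$$\mathbb E\,(u_{1,t}')^2\gtrsim w/\sqrt t. \tag{20}$$

*The order of $\Delta$.* Take $\theta=1$ and $w=2/\lceil n^{1/3}\rceil$. Then $\bar I\lesssim1$, so Lemma 6.3.1 gives a risk $\gtrsim p/n$. By (20), every staircase has $t_*\lesssim\min\{p/n,(p/(nw))^2\}$. Hence $\Delta\gtrsim1+n^{1/3}/p$, which matches Section 6.3.1.

*The constant.* If $n/p^3\to0$, then $\Delta\to1$ by Theorems 2.1.1 and 2.2.1. Otherwise, pass to a subsequence on which $n/p^3$ is bounded below.

Recall that $t_*\le Cp/n$ on $\mathcal F$. Choose $w\asymp\sqrt{p/n}$ with a large enough constant that (20) gives $4\,\mathbb E(u_{1,t}')^2\ge I_0+1$ for all $t\le Cp/n$. Then $nw^3$ is bounded. So we can fix $\theta>0$ with $e^{n\theta^2w^3}-1\le1/2$, which gives $\bar I\le I_0+\theta^2/2+o(1)$.

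As $t,w\to0$, the functions $u_{0,t}$ and $u_{1,t}$ converge to $F_0$, uniformly in $\omega$ and in the $\tau_j$. Hence $u_{1,t}'\,d\omega$ converges weakly to $F_0'\,d\omega$. Also $u_{0,t}'\to1/4$ locally uniformly on $(-1,1)$. Expanding the square in the definition of $I$ gives, uniformly in the $\tau_j$,
$$I(t_*)\ge(1-\theta)^2I_0+2\theta(1-\theta)I_0+\theta^2(I_0+1)-o(1)=I_0+\theta^2-o(1).$$
Since $t_*=p/(nI(t_*))$, Lemma 6.3.1 gives
$$\liminf\Delta\ge\frac{I_0+\theta^2}{I_0+\theta^2/2}>1 .$$
This proves the theorem. ∎

### 6.4 Proof of the consequence for p-values

*Proof of Proposition 2.4.1.* By equivariance, assume $\Sigma=I_p$ and $|v|=1$. Then $v^T\beta_K=|P\beta_K|\,V$, where $V$ is distributed as a coordinate of a uniform point on the unit sphere of $\mathbb R^{p-1}$.

With probability at least $1-2n^{-10}$, Proposition 5.1.1 and (E1) give
$$|P\beta_K|^2=(1+O(\eta))\frac{p|R_K|^2}{N^2\nu_K^2},\qquad v^T(X^TX)^{-1}v=\frac{1+O(\eta)}N .$$
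On this event, the statistic equals $(1+O(\eta))\sqrt p\,V$. The law of $\sqrt p\,V$ is within $O(p^{-1/2})$ of $\mathcal N(0,1)$ in Kolmogorov distance. ∎

## A Gaussian computations

### A.1 Derivatives along the smoothing

The following are forms of the de Bruijn and Bakry–Émery identities [7, 4]. Put $\tau:=-\frac12\log(1-t)$ and $\mathcal L:=\partial_\omega^2-\omega\partial_\omega$. For each fixed label,
$$\partial_\tau U=\mathcal LU,\qquad\partial_\tau s=\mathcal Ls+2ss'-s .$$
The operator $\mathcal L$ is symmetric for the Gaussian measure. Summing over the labels, we get
$$\frac{dI}{d\tau}=\mathbb E\big[\mathcal L(s^2)+2s\mathcal Ls+4s^2s'-2s^2\big].$$
Now $\mathcal L(s^2)=2s\mathcal Ls+2(s')^2$ and $\mathbb E[s\mathcal Ls]=-\mathbb E[s^2s'+(s')^2]$. Hence $dI/d\tau=-2(A+I)$, that is,
$$I'(t)=-\frac{I+A}{1-t}.$$
Similarly, $\frac d{d\tau}\mathbb E[-\log U]=I$. As $t\to0$, the function $u_t$ converges to $F$ almost everywhere. Integrating from $0$ gives
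$$\mathbb E\operatorname{KL}\big(F(z),u_t(\omega)\big)=\int_0^t\frac{I(t')}{2(1-t')}\,dt' .$$

### A.2 The probit link

For $F(z)=\Phi(z/\sigma)$, we have $u_t(\omega)=\Phi(k\omega)$ with $k=\sqrt{(1-t)/(t+\sigma^2)}$. So
$$I(t)=k\int\frac{\varphi(\xi)^2}{\Phi(\xi)\Phi(-\xi)}\,\varphi(\xi/k)\,d\xi .$$
As $t,\sigma\to0$, this is $(1+o(1))I_\circ/\sqrt{t+\sigma^2}$, where
$$I_\circ:=\frac1{\sqrt{2\pi}}\int\frac{\varphi(\xi)^2}{\Phi(\xi)\Phi(-\xi)}\,d\xi\approx0.7206 .$$
Equation (1) becomes $t_*^2=(1+o(1))\,b^2(t_*+\sigma^2)$, which gives (2).
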